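\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\cy}{\mathcal{C}}

\begin{document}

\begin{center}
{\bf\Large Hiding a shaved simplex behind a smaller one}\\[8mm]
{\small\em Sharp edges add much to a shadow and little to a volume.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{quotation}
{\small\noindent
{\bf Abstract \/}
Klain proved that, for $1 \leq k < n$, there are convex bodies $K$ and $L$ in
$\RR^n$ such that each $k$-dimensional shadow of $L$ contains a translate of the
corresponding shadow of $K$, although $V_m(K) > V_m(L)$ for all $m > k$. A short
elementary proof is given. Shaving the ridges of a simplex to depth $\epsilon$
removes a fraction $O(\epsilon^2)$ of its volume, and an explicit translation
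hides what is left behind a copy of the simplex scaled by $1-\epsilon$.

A direct proof is also given of Klain's companion theorem on cylinder bodies.
Finally, a shaved simplex is shown to have the greatest volume of any convex body
that can hide behind a given simplex. The resulting ratio in dimension three
disproves a conjecture of Chen.}
\end{quotation}
\vspace{6mm}

Let $K$ and $L$ be compact convex sets in $\RR^n$, and let $1 \leq k < n$. Say
that $L$ {\em covers the $k$-shadows} of $K$ if, for every $k$-dimensional
subspace $\xi$, the orthogonal projection $L_\xi$ contains a translate of
$K_\xi$. Must $L$ then have at least the volume of $K$? Klain \cite{Klain-Shadow}
found that it need not. The purpose of this article is to derive his theorem from
a few linear inequalities.

The question is a relative of Shephard's problem \cite{Shep}, in which only the
areas of the shadows are compared. Petty \cite{Petty} and Schneider
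\cite{Schneider-shep} answered that problem negatively in general, and
affirmatively when $L$ is a zonoid. Klain's answer also has a negative part and
an affirmative part \cite[Theorems 3.2 and 6.1]{Klain-Shadow}. For all
$1 \leq k < n$:
\begin{enumerate}
\item[$\mathbf{1}$.] There are $n$-dimensional convex bodies $K$ and $L$ such
that $L$ covers the $k$-shadows of $K$, and yet the intrinsic volumes satisfy
$V_m(K) > V_m(L)$ for $k < m \leq n$.\\[-2mm]
\item[$\mathbf{2}$.] If $L$ is a $k$-cylinder body that covers the $k$-shadows of
$K$, then $V_n(K) \leq V_n(L)$.
\end{enumerate}

The heart of statement $\mathbf{1}$ is the case $k = n-1$. In
\cite{Klain-Shadow} the body $L$ is a regular simplex, and $K$ is a Minkowski
combination of $L$ and a ball. The verification uses Steinhagen's inequality and
the minimal width of the regular simplex, each with an even and an odd case. The
shortest earlier proof known to us comes from Chen, Khovanova, and Klain
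\cite[Proposition 2.3 and Theorem 3.1]{CKK}; see also Chen \cite{Chen}. There the
ball may be replaced by a reflected simplex. One then needs the theorem that a
$d$-dimensional convex body $M$ contains a translate of $-\frac{1}{d}M$, the
expansion of the volume of a Minkowski combination in mixed volumes, and the
formula for the first mixed volume of a simplex.

The present proof of this case uses no Minkowski interpolation, no mixed volumes,
and no containment theorem. We cut away a neighborhood of the ridges (faces of
codimension two) of a simplex, write down the required translations, and bound
the lost volume by enclosing it in boxes.

The closest antecedent is a lemma of Klain \cite[Lemma 2.1]{Klain-Inscr}: a
compact convex subset of a simplex that misses all the ridges can be dilated by
some factor greater than $1$ and still be hidden behind the simplex. That factor
is obtained by compactness and is not estimated. The new point here is that the
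gain in scale is of first order in the depth of the cut, while the loss in volume
is of second order.

Statement $\mathbf{1}$ is proved in full in Sections~\ref{counter}
and~\ref{gencounter}. The later sections are not needed for it.
Section~\ref{pos} gives a direct proof of statement $\mathbf{2}$, with its
equality case. Section~\ref{sharp} shows that the example of
Section~\ref{counter} is the best possible when $L$ is a simplex. The last
section lists two open questions.

\section{Preliminary background}

Write $\KK_n$ for the family of non-empty compact convex sets in $\RR^n$, and $B$
for the Euclidean unit ball. Projection onto $\xi$ has kernel $\xi^\perp$, so
$L_\xi$ contains a translate of $K_\xi$ exactly when
\begin{equation}
K + v \subseteq L + \xi^\perp \quad \hbox{ for some vector } v.
\label{cover}
\end{equation}
This relation persists when the same set is added to both $K$ and $L$.

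The {\em intrinsic volumes} $V_j(K)$ are defined by Steiner's formula
\begin{equation}
V_n(K + rB) = \sum_{j=0}^n \omega_{n-j} V_j(K) \, r^{n-j} \qquad (r \geq 0),
\label{steiner}
\end{equation}
where $V_n$ is volume and $\omega_i$ is the volume of the unit ball in $\RR^i$.
If $K$ has dimension $d$, then $V_d(K)$ is its $d$-dimensional volume and
$V_j(K) = 0$ for $j > d$. See \cite[Chapter 4]{red}.

\section{A shaved simplex}
\label{counter}

Let $n \geq 2$. We work in $\RR^{n+1}$, with standard basis $e_0, \ldots, e_n$,
and take $H = \{x \mid \sum x_i = 0\}$ as our copy of $\RR^n$. Hyperplanes
parallel to $H$ are identified with $H$ by orthogonal projection. For
$0 \leq \epsilon < 1$ let
\begin{align*}
\Delta &= \{ x \mid x_0 + \cdots + x_n = 1, \;\; x_i \geq 0 \hbox{ for all } i \},\\
\Delta^\epsilon &= \{ x \in \Delta \mid x_i + x_j \geq \epsilon
\hbox{ for all } i \neq j \}.
\end{align*}
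For $n = 3$ and small $\epsilon > 0$, the polytope $\Delta^\epsilon$ is a
tetrahedron with its six edges planed off.

\begin{proposition}
For each nonzero $u \in H$ there is an index $i$ such that
$$\Delta^\epsilon - \epsilon e_i \; \subseteq \; (1-\epsilon)\Delta + \RR u.$$
\label{hide}
\end{proposition}

\noindent
By~(\ref{cover}), this says that $(1-\epsilon)\Delta$ covers the $(n-1)$-shadows
of $\Delta^\epsilon$.

\begin{proof}
Choose $i$ so that $|u_i|$ is greatest, and rescale $u$ so that $u_i = 1$. Then
$u_j \geq -1$ for all $j$. Given $x \in \Delta^\epsilon$, set
$$t = \max\{0, \epsilon - x_i\} \quad \hbox{ and } \quad
y = x - \epsilon e_i + tu.$$
The coordinates of $y$ sum to $1-\epsilon$, and $y_i = x_i - \epsilon + t \geq 0$.
For $j \neq i$ the definition of $\Delta^\epsilon$ gives $x_j \geq t$, so that
$y_j \geq x_j - t \geq 0$. Hence $y \in (1-\epsilon)\Delta$.
\end{proof}

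\begin{proposition}
For all sufficiently small $\epsilon > 0$ we have
$V_n(\Delta^\epsilon) > V_n((1-\epsilon)\Delta)$.
\label{big}
\end{proposition}

\begin{proof}
Fix $i \neq j$. Any $n$ of the coordinates form an affine coordinate system on
the hyperplane of $\Delta$. Since $n \geq 2$, we can choose these to include
$x_i$ and $x_j$. In this system $\Delta$ is a simplex of volume $1/n!$ inside the
unit cube, and the piece where $x_i + x_j < \epsilon$ lies in a box of volume
$\epsilon^2$. Summing over all pairs, and putting $c = \binom{n+1}{2} n!$, we
obtain
$$\frac{V_n(\Delta^\epsilon)}{V_n(\Delta)} \; \geq \; 1 - c\epsilon^2
\; > \; 1-\epsilon \; > \; (1-\epsilon)^n$$
whenever $0 < \epsilon < 1/c$.
\end{proof}

These two propositions prove statement $\mathbf{1}$ for $k = n-1$.

\section{A counterexample for all $k$}
\label{gencounter}

As in \cite{Klain-Shadow}, the general case is obtained by thickening an example
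of dimension $k+1$. Klain thickens with a cube and applies the product formula
for intrinsic volumes. With a ball, the definition~(\ref{steiner}) is enough.

\begin{theorem}[Klain]
Let $1 \leq k < n$. There are $K, L \in \KK_n$ with non-empty interiors such that
$L$ covers the $k$-shadows of $K$, and $V_m(K) > V_m(L)$ for every $m$ with
$k < m \leq n$.
\label{main}
\end{theorem}

\begin{proof}
Let $E$ be a subspace of $\RR^n$ of dimension $d = k+1$. By
Section~\ref{counter}, applied in dimension $d$, there are $d$-dimensional
polytopes $P, Q \subseteq E$ such that $V_d(P) > V_d(Q)$, and such that
$Q + \RR u$ contains a translate of $P$ for every nonzero $u \in E$. For
$\delta > 0$ let
$$K = P + \delta B \quad \hbox{ and } \quad L = Q + \delta B.$$

If $\dim \xi = k$, then $\dim \xi^\perp + \dim E > n$, so $\xi^\perp$ contains a
nonzero $u \in E$. Therefore $Q + \xi^\perp$ contains a translate of $P$. On
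adding $\delta B$ we see that $L$ covers the $k$-shadows of $K$.

Now expand both sides of $V_n(K + rB) = V_n(P + (r+\delta)B)$
by~(\ref{steiner}), and do the same for $L$ and $Q$. For $d \leq m \leq n$, the
coefficients of $r^{n-m}$ give
$$\omega_{n-m} \big( V_m(K) - V_m(L) \big) =
\sum_{j=0}^{d} \binom{n-j}{n-m} \omega_{n-j}
\big( V_j(P) - V_j(Q) \big) \, \delta^{m-j}.$$
The lowest power of $\delta$ occurs at $j = d$, and its coefficient is positive.
Hence these finitely many differences are all positive once $\delta$ is small
enough.
\end{proof}

\section{A direct proof for cylinder bodies}
\label{pos}

Statement $\mathbf{2}$ involves surface area measures, and we recall what is
needed from \cite[Chapters 2, 4--6]{red}. If $M \in \KK_n$ has interior, then
almost every point of $\partial M$ has a unique outer unit normal, and $S_M$ is
the image of surface area under this normal map. If $M$ has no interior, then
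$S_M$ is concentrated on two antipodal points. With
$h_K(u) = \max_{x \in K} x \cdot u$, the mixed volume
\begin{equation}
V_{n-1,1}(M,K) = \frac{1}{n} \int h_K \, dS_M
\label{mixed}
\end{equation}
is continuous and translation invariant in each argument, and
$V_{n-1,1}(M,M) = V_n(M)$. Minkowski's inequality states that
\begin{equation}
V_{n-1,1}(M,K)^n \geq V_n(M)^{n-1} V_n(K).
\label{mink}
\end{equation}
For bodies with interior, equality holds only if $K = aM + x$ for some $a > 0$
and $x \in \RR^n$.

A set $C \in \KK_n$ is {\em $k$-decomposable} if $C = C_1 + \cdots + C_p$, where
the $C_i$ are compact convex subsets of subspaces $\xi_i$ with
$\dim \xi_i \leq k$ and $\RR^n = \xi_1 \oplus \cdots \oplus \xi_p$. A {\em
Blaschke combination} of finitely many sets is a body whose surface area measure
is a non-negative linear combination of theirs. The class $\cy_{n,k}$ of {\em
$k$-cylinder bodies} consists of the Hausdorff limits of Blaschke combinations of
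$k$-decomposable sets.

\begin{theorem}[Klain]
Let $1 \leq k < n$, and suppose that $L \in \cy_{n,k}$ covers the $k$-shadows of
$K \in \KK_n$. Then $V_n(K) \leq V_n(L)$. When $L$ has interior, equality holds
exactly when $K$ is a translate of $L$.
\label{cyl}
\end{theorem}

The reduction to inequality~(\ref{key}) below is that of \cite{Klain-Shadow},
where~(\ref{key}) is reached by computing mixed volumes of orthogonal products of
polytopes, approximating, and applying affine maps. We replace these steps by a
single translation of $K$. It is assembled one component at a time, as in the
proof of the prismatic containment theorem of \cite{Klain-Circ}.

\begin{proof}
We claim that
\begin{equation}
V_{n-1,1}(C,K) \leq V_{n-1,1}(C,L)
\label{key}
\end{equation}
for every $k$-decomposable $C$. If $C$ has no interior, this holds because $K$ is
no wider than $L$ in any direction.

Otherwise let $\eta_i = (\sum_{j \neq i} \xi_j)^\perp$, so that
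$\dim \eta_i \leq k$. If $x = x_1 + \cdots + x_p \in \partial C$, with
$x_j \in C_j$, then some $x_i$ lies on the boundary of $C_i$ in $\xi_i$. A
nonzero linear functional supporting $C_i$ at $x_i$, extended by zero on the
other $\xi_j$, supports $C$ at $x$. Thus $x$ has an outer normal in $\eta_i$, and
$S_C$ is concentrated on $\bigcup \eta_i$.

The covering hypothesis gives vectors $v_i$ such that $h_{K+v_i} \leq h_L$ on
$\eta_i$. Let $v$ be the vector that has, for each $i$, the same
$\xi_i$-component as $v_i$. Then $v - v_i \perp \eta_i$, so that
$h_{K+v} \leq h_L$ on all of $\bigcup \eta_i$. Integration against $S_C$
proves~(\ref{key}).

By~(\ref{mixed}) and continuity,~(\ref{key}) extends to every $C \in \cy_{n,k}$.
Taking $C = L$ and using~(\ref{mink}), we find that
$V_n(L)^{n-1} V_n(K) \leq V_n(L)^n$. If $V_n(L) > 0$ this gives the inequality,
and the equality case follows from that of~(\ref{mink}). If $V_n(L) = 0$, then
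$L$ has width zero in some direction. So does $K$, and $V_n(K) = 0$.
\end{proof}

The strict inclusion $\cy_{n,k} \subsetneq \cy_{n,k+1}$ follows as in
\cite{Klain-Shadow}. In the proof of Theorem~\ref{main}, replace $\delta B$ by a
unit cube $W$ of $E^\perp$. Then $Q + W$ is $(k+1)$-decomposable and covers the
$k$-shadows of $P + W$, which has greater volume. Hence $Q + W \notin \cy_{n,k}$.

\section{A sharp volume ratio for simplices}
\label{sharp}

If a simplex $T$ covers the $(n-1)$-shadows of $K$, then
$V_n(K) \leq \frac{n}{n-1} V_n(T)$ by \cite[Section 4]{CKK}. That bound comes
from projecting along the $n$ edges at one vertex of $T$. (Projection along an
edge is also used in \cite{Klain-Inscr}.) Using all of the edges leads back to
the shaved simplex, and so to the best constant.

\begin{theorem}
Let $n \geq 2$. If an $n$-simplex $T$ covers the $(n-1)$-shadows of
$K \in \KK_n$, then $V_n(K) \leq \rho_n V_n(T)$, where
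$$\rho_n = \frac{n}{(n-1)(2-q)^{n-1}} \quad \hbox{ and } \quad
q = \Big( \frac{n}{n+1} \Big)^{\frac{1}{n-1}}.$$
Equality holds for $K = \Delta^\epsilon$ and $T = (1-\epsilon)\Delta$, with a
suitable $\epsilon$.
\label{best}
\end{theorem}

\begin{proof}
We first compute the volume of $\Delta^\epsilon$. Averaging its defining
inequalities shows that it is empty unless $\epsilon \leq \frac{2}{n+1}$. For
such $\epsilon$ put
$$a = 1 - \tfrac{n+1}{2}\epsilon, \qquad b = 1 - n\epsilon,$$
and write $z_+ = \max\{z,0\}$. The points of $\Delta^\epsilon$ with all
coordinates at least $\epsilon/2$ form a translate of $a\Delta$. Any other point
has exactly one smaller coordinate, say $x_i = \epsilon/2 - t$ with
$0 < t \leq \epsilon/2$. The remaining conditions then reduce to
$x_j \geq \epsilon/2 + t$ for $j \neq i$. They describe a translate of a facet of
$\Delta$ scaled by $a - (n-1)t$, or the empty set if this factor is negative.
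Therefore
$$\frac{V_n(\Delta^\epsilon)}{V_n(\Delta)}
= a^n + (n+1) \int_0^{\epsilon/2} n \big( a - (n-1)t \big)_+^{n-1} \, dt
= \frac{2n \, a^n - (n+1) \, b_+^n}{n-1}.$$
Let $s = a/(1-\epsilon)$, which ranges over $[0,1]$. Since
$b/(1-\epsilon) = 2s-1$,
\begin{equation}
\frac{V_n(\Delta^\epsilon)}{V_n((1-\epsilon)\Delta)}
= \frac{2n \, s^n - (n+1)(2s-1)_+^n}{n-1}.
\label{ratio}
\end{equation}
For $s > 0$ the derivative of the right side has the sign of $q - (2 - 1/s)_+$.
The maximum is thus attained at $s = 1/(2-q)$, where the value is
$s^n(2n - nq)/(n-1) = \rho_n$. With Proposition~\ref{hide} this gives the
assertion about equality. The value at $s = 1$ is $1$, so $\rho_n > 1$.

Now let $K$ and $T$ be as in the theorem, with $V_n(K) > 0$. Some positive
homothet of $T$ contains $K$ and touches it on every facet. By~(\ref{cover}), the
hypothesis is preserved by invertible affine maps, so we may assume that this
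homothet is $\Delta$ and that $T = \lambda\Delta$. If $\lambda \geq 1$, then
$V_n(K) \leq V_n(T)$ and we are done.

Otherwise write $\lambda = 1-\epsilon$, and fix $i \neq j$. There is a vector
$v$, with coordinate sum $-\epsilon$, such that
$K + v \subseteq (1-\epsilon)\Delta + \RR(e_i - e_j)$. Every $x \in K$ then
satisfies
$$x_l + v_l \geq 0 \;\; \hbox{ for } l \neq i,j, \quad \hbox{ and } \quad
x_i + x_j + v_i + v_j \geq 0.$$
Since $x_l = 0$ somewhere on $K$, we have $v_l \geq 0$ for $l \neq i,j$. Hence
$v_i + v_j \leq -\epsilon$, and $x_i + x_j \geq \epsilon$ on $K$. This shows that
$K \subseteq \Delta^\epsilon$, and the bound follows from~(\ref{ratio}).
\end{proof}

In dimension three, $\rho_3 = 6/(4-\sqrt{3})^2 \approx 1.1665$. The choice
$\epsilon = 1/9$ in~(\ref{ratio}) already gives $597/512 > 1.166$. Chen
\cite[Conjecture 1]{Chen} conjectured that the greatest volume ratio is attained
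by hiding behind a simplex a Minkowski combination of that simplex and its
reflection. For $n = 3$ she computed the best ratio of this kind to be
$1.1633\ldots$, so the conjecture fails in dimension three.

\section{Two open questions}

Klain \cite{Klain-Shadow} asked for the largest possible value of
$V_n(K)/V_n(L)$ when $L$ covers the $k$-shadows of $K$. Theorem~\ref{best}
suggests two more specific questions.

\begin{enumerate}
\item[I.] For $k = n-1$, does $V_n(K) \leq \rho_n V_n(L)$ hold for every convex
body $L$? It does when $n = 2$, where $\rho_2 = 3/2$; see
\cite[Section 5]{CKK}.\\[-2mm]
\item[II.] For $1 < k < n-1$, which convex bodies have the greatest volume among
those whose $k$-shadows are covered by a given $n$-simplex?
\end{enumerate}

\end{document}
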